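\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\begin{document}

\begin{center}
{\bf\Large Maximal Gluon Coupling of a Singlet Higgs Mimic\\
in Perturbative Supersymmetric Models}

\vspace{0.5cm}
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We bound the gluon fusion rate of a singlet boson in supersymmetric
models that are perturbative up to the unification scale. The bound is
analytic, and holds at leading order for any vector-like colored matter
with any singlet Yukawa matrices, bare masses and scalar soft terms. In
units of the heavy-top loop, the amplitude of a light singlet is at most
$1.66\ {\rm TeV}/M$, where $M$ is the smallest new colored mass, even if
the vacuum is only metastable. An explicit model reaches
$1.25\ {\rm TeV}/M$. For one type of representation, a stable vacuum and
no cubic singlet superpotential, we obtain the exact optimum.
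\end{abstract}

The boson found at $125\ {\rm GeV}$ \cite{discovery} behaves as the Higgs
boson of the standard model (SM), and the LHC is now searching for a
second Higgs-like resonance. Such a resonance need not take part in
electroweak symmetry breaking. A gauge singlet can be produced through
loops of new colored particles and then decay through a small mixing with
the Higgs boson \cite{Fox}. If it were seen, we would want to know how
heavy those colored particles can be.

Low-energy supersymmetry (SUSY) is a natural place to ask this, because
its couplings are expected to stay perturbative up to the scale of the
grand unified theory (GUT). Asano, Moroi and Yokozaki \cite{AMY} showed
that a singlet coupled to four pairs of ${\bf 5}+\bar{\bf 5}$ can give a
signal as large as that of a SM Higgs boson. They found that colored
fermions below $500$--$600\ {\rm GeV}$ are then needed. That limit refers
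to one matter content, with a common Yukawa coupling of order one and
without scalar loops. A SM-strength resonance has since been excluded
over a wide mass range \cite{CMSheavy}, and limits on vector-like quarks
have reached about $1.5\ {\rm TeV}$ \cite{CMSvlq}. We therefore need a
limit for any signal strength and for the whole class of models.

The closest results come from studies of the former $750\ {\rm GeV}$
diphoton excess. Without SUSY, Ref.~\cite{Bae} bounded the amplitude for
general representations in terms of mass-to-coupling ratios. Limits
involving the physical masses were found numerically for identical copies
of a fermion or a scalar \cite{Bae,Salvio}; see also Ref.~\cite{Blinov}
for a recent estimate. With SUSY, Refs.~\cite{HHN,NW} maximized the rate
for a list of $SU(5)$ multiplets with flavor-universal couplings,
including scalar loops limited by vacuum decay. A singlet coupled to a
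color octet was studied in Ref.~\cite{Benakli}. We know of no bound on
the physical masses that covers all representations, flavor structures
and soft terms together.

In this letter we derive such a bound, Eq.~(\ref{main}) with
Table~\ref{tab}, and construct models that saturate it or come close. At
a given colored mass, the best of these has about three times the
production rate of the model of Ref.~\cite{AMY}.

The argument has two parts. Every Yukawa coupling that generates the
gluon coupling also renormalizes the singlet, so the absence of a Landau
pole limits one weighted sum of all of them. Soft trilinear couplings
escape this limit. However, vacuum stability bounds them by quartic
couplings, which SUSY relates to the same Yukawa couplings.

We add to the minimal SUSY SM (MSSM) a singlet $S$ and colored chiral
fields $\Phi_i$ in an arbitrary vector-like (real) representation of the
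SM gauge group, with
\begin{equation}
W=W_{\rm MSSM}+\lambda SH_uH_d+\xi S+\frac{\mu_S}{2}S^2
+\frac{\kappa}{3}S^3+\frac12({\cal M}+YS)_{ij}\Phi_i\Phi_j .
\end{equation}
The symmetric matrices ${\cal M}$ and $Y$ are arbitrary, apart from gauge
invariance. So are the soft terms of $S$ and $\Phi$ up to cubic order in
the scalars. Colorless vector-like multiplets without expectation values
may also be present and couple to $S$. As in Ref.~\cite{AMY}, we assume
CP conservation and neglect the small couplings to MSSM fields through
which $\Phi$ decays. We do not include Dirac gaugino masses.

We divide $\Phi$ into classes $r$. A class consists of all copies of one
irreducible representation and of its conjugate. Let it contain $2d_r$
chiral fields, with Casimir invariants $C_a(r)$ ($a=1,2,3$, with GUT
normalization for hypercharge), and let $Y_r$ be its block of $Y$. We
define
\begin{equation}
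N_r=\frac{d_rC_3(r)}{4},\qquad
y_r^2=\frac{{\rm Tr}\,Y_r^\dagger Y_r}{2d_r},\qquad
P=\sum_rN_ry_r .
\end{equation}
Here $N_r$ is the contribution to the QCD beta function coefficient. A
triplet pair has $(d_r,N_r)=(3,1)$ and an octet has $(4,3)$.

We impose three conditions.
\begin{itemize}
\item[(a)] The new fields raise each gauge beta function coefficient by
$\Delta b_a\le4$. This generalizes the perturbativity condition
$N_{\bf 5}\le4$ of Ref.~\cite{AMY}.
\item[(b)] The Yukawa couplings are finite up to
$\Lambda=10^{16}\ {\rm GeV}$.
\item[(c)] In the directions of $S$ and $\Phi$, with the other fields at
their expectation values, the vacuum is stable or long-lived. The latter
means a bounce action of at least ${\cal B}_0=400$, as in Ref.~\cite{NW}.
\end{itemize}
All statements below refer to leading order: one-loop amplitudes, the
tree-level potential, and one-loop running with a common threshold at
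$1\ {\rm TeV}$.

We take the second Higgs doublet to be decoupled and write
$S=\langle S\rangle+s/\sqrt2$ along the CP-even direction. The mass
eigenstates are the observed boson $h_1$ and
$h_2=s\cos\theta+h\sin\theta$, where $h$ has SM couplings. We also use
$m_s^2=\partial^2V/\partial s^2
=m_{h_2}^2\cos^2\theta+m_{h_1}^2\sin^2\theta$. The smallest mass among
the fermions and scalars in $\Phi$ is called $M$, and we assume
$2M>m_{h_2}$.

We turn to the production and decay of $h_2$. The gluon fusion cross
section is proportional to
\begin{equation}
\Gamma(h_2\to gg)=\frac{\alpha_s^2m_{h_2}^3}{72\pi^3v^2}
\left|I_t\sin\theta+c\cos\theta\right|^2 ,
\end{equation}
where $v=246\ {\rm GeV}$ and $I_t$ is the SM form factor, equal to one
for a heavy top quark.\footnote{We drop squark loops suppressed by $v^2$
over the squared squark mass, and the similar $D$-term coupling of $h$ to
$\Phi$.} The standard loop amplitude (see, e.g., Ref.~\cite{Bae}) can be
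written as
\begin{equation}
c=v\sum_rC_3(r)\left[
\frac18\sum_{k=1}^{2d_r}\frac{I_f(m_k)}{m_k}
\frac{\partial m_k}{\partial s}
+\frac1{64}\sum_{k=1}^{4d_r}\frac{I_b(\tilde m_k)\,a_k}{\tilde m_k^2}
\right].
\label{c}
\end{equation}
The sums run over Weyl fermions of mass $m_k$ and real scalars $\phi_k$
with $V\supset\frac12(\tilde m_k^2+a_ks)\phi_k^2$. Off-diagonal couplings
do not contribute. The functions $I_f(m)$ and $I_b(m)$ are the averages
of $(1-x_1x_2m_{h_2}^2/m^2)^{-1}$ over the triangle $x_{1,2}\ge0$,
$x_1+x_2\le1$, with the normalized weights $3(1-4x_1x_2)$ and $24x_1x_2$.
Since $x_1x_2\le1/4$,
\begin{equation}
1\le I_f,\ I_b\le\bar I\equiv\left(1-\frac{m_{h_2}^2}{4M^2}\right)^{-1}.
\end{equation}

Decays to weak bosons and SM fermions proceed through the mixing. The
rate of $gg\to h_2\to VV$ ($VV=ZZ,W^+W^-$), divided by that of a SM Higgs
boson of the same mass, is then
\begin{equation}
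R_{VV}=\frac{|k_g|^2\sin^2\theta}
{(1-B_g)\sin^2\theta+B_g|k_g|^2+\Gamma'/\Gamma_{\rm SM}},
\qquad k_g=\sin\theta+\frac{c\cos\theta}{I_t}.
\end{equation}
Here $\Gamma_{\rm SM}$ and $B_g$ are the SM total width and gluonic
branching ratio, and $\Gamma'$ is the width into new channels. We neglect
changes in the small $\gamma\gamma$ and $Z\gamma$ widths. It follows that
$1/R_{VV}\ge(1-B_g)/|k_g|^2+B_g/\sin^2\theta$. Thus
$R_{VV}\le\max(|k_g|^2,\sin^2\theta)$, and
\begin{equation}
\sqrt{R_{VV}}\le|\sin\theta|+|c/I_t| .
\label{R}
\end{equation}
It remains to bound $c$.

We begin with the Yukawa couplings. For the renormalization scale $Q$,
let $\tau=\ln(Q/1\,{\rm TeV})/8\pi^2$, so that $\tau_\Lambda=0.379$.
Define
\begin{equation}
E_r(\tau)=\exp\left[-4\sum_aC_a(r)\int_0^\tau g_a^2\,d\tau'\right],
\qquad J_r=\int_0^{\tau_\Lambda}E_r\,d\tau .
\end{equation}
We claim that condition (b) implies the sum rule
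\begin{equation}
\left(1+\frac2d\right)\sum_rd_rJ_r\,y_r^2(0)
+2\tau_\Lambda\kappa^2(0)<1,\qquad d=\sum_rd_r ,
\label{sum}
\end{equation}
where the sums run over any nonempty set of classes.\footnote{For a
single coupling this is the familiar quasi-fixed point \cite{fixed}.
Analytic Landau-pole bounds on the third-generation couplings of the MSSM
were derived in Ref.~\cite{AM}.}

To prove this, we use the one-loop equations \cite{MV}
\begin{equation}
\frac{dY_r}{d\tau}=\frac12\Big[\gamma-4\sum_aC_a(r)g_a^2\Big]Y_r
+Y_rY_r^\dagger Y_r,\qquad
\frac{d\kappa^2}{d\tau}=3\gamma\kappa^2 .
\label{RGE}
\end{equation}
Here $\gamma\ge\sum_rd_ry_r^2+2\kappa^2$, because every other coupling of
$S$ adds a non-negative term. The Cauchy--Schwarz inequality gives
${\rm Tr}(Y_r^\dagger Y_r)^2\ge2d_ry_r^4$, so that
\begin{equation}
\frac{dy_r^2}{d\tau}\ge
y_r^2\Big[\gamma+2y_r^2-4\sum_aC_a(r)g_a^2\Big].
\label{ineq}
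\end{equation}
Introduce the functions
\begin{equation}
z=e^{-\int_0^\tau\gamma},\quad w_r=e^{-2\int_0^\tau y_r^2},\quad
w_\kappa=e^{-2\int_0^\tau\kappa^2},\quad w=\frac1d\sum_rd_rw_r ,
\end{equation}
which lie in $(0,1]$ as long as the couplings are finite. Integration and
the inequality of arithmetic and geometric means give
\begin{equation}
y_r^2\ge\frac{y_r^2(0)E_r}{zw_r},\qquad
\kappa^2=\frac{\kappa^2(0)}{z^3},\qquad
z\le w_\kappa\prod_rw_r^{d_r/2}\le w_\kappa w^{d/2}.
\end{equation}
The function $\psi=w_\kappa w^{1+d/2}$ satisfies $\psi\ge z^3$, since
$d\ge1$. Hence
\begin{align}
-\frac{d\psi}{d\tau}
&=\left(1+\frac2d\right)w_\kappa w^{d/2}\sum_rd_rw_ry_r^2+2\kappa^2\psi
\nonumber\\
&\ge\left(1+\frac2d\right)\sum_rd_r\,y_r^2(0)E_r+2\kappa^2(0).
\end{align}
Integrating, with $\psi(0)=1$ and $\psi(\tau_\Lambda)>0$, we obtain
Eq.~(\ref{sum}).

There is a partial converse. Suppose that $Y$ is the only Yukawa coupling
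of $S$, and that the singular values within each $Y_r$ are equal. Then
$Y$ stays finite up to $\Lambda$ if
\begin{equation}
\sum_r(d_r+2)J_r\,y_r^2(0)<1 .
\label{suff}
\end{equation}
Indeed, Eq.~(\ref{ineq}) is now an equality and
$\gamma=\sum_rd_ry_r^2$. The function $\chi=z\prod_rw_r$ obeys
\begin{equation}
-\frac{d\chi}{d\tau}=\sum_r(d_r+2)y_r^2(0)E_r\prod_{r'\ne r}w_{r'}
\le\sum_r(d_r+2)y_r^2(0)E_r .
\end{equation}
By Eq.~(\ref{suff}) it stays above a positive constant, so
$y_r^2\le y_r^2(0)E_r/\chi$ is bounded.

From now on couplings are evaluated at $\tau=0$ unless stated otherwise.
Maximizing $P$ over the ellipsoids (\ref{suff}) and (\ref{sum}), we find
that its supremum $P_*$ for a given matter content satisfies
\begin{equation}
\sum_r\frac{N_r^2}{(d_r+2)J_r}\le P_*^2\le
\frac{d}{d+2}\sum_r\frac{N_r^2}{d_rJ_r}.
\label{P}
\end{equation}
For a single class the two sides coincide, so no flavor structure does
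better than universal couplings.

Next we bound the trilinear couplings $a_k$. Take one real mass
eigenstate, $\Phi=u\phi/\sqrt2$ with $u^\dagger u=1$, and set
$\eta=|Yu|$. In the $(s,\phi)$ plane the potential measured from the
vacuum is $V_2+V_3+V_4$, where $V_n$ has degree $n$. Soft terms and bare
masses do not enter the quartic part,
\begin{equation}
V_4=\frac14\left|\kappa s^2+\frac12(u^TYu)\phi^2\right|^2
+\frac14\eta^2s^2\phi^2
+\frac18\sum_Ag_A^2(u^\dagger T^Au)^2\phi^4 ,
\end{equation}
where $A$ labels the gauge generators. The coefficient of $\phi^4/4$ is
\begin{equation}
\rho^2=\frac14|u^TYu|^2+\frac12\sum_Ag_A^2(u^\dagger T^Au)^2 .
\label{rho}
\end{equation}
Condition (c) implies, for all $s$ and $\phi$,
\begin{equation}
V_2+\frac{V_3}{\zeta}+V_4+\frac\epsilon4(s^2+\phi^2)^2\ge0,\qquad
(\zeta,\epsilon)=
\begin{cases}
(1,\,0)&\text{stable},\\
(9/8,\,4\pi^2/{\cal B}_0)&\text{long-lived}.
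\end{cases}
\label{stab}
\end{equation}
The stable case is immediate. For the other we use the variational
theorem for the bounce \cite{CGM}, which applies to a quartic potential
with a positive mass matrix and $V_4\ge0$. It states that the least
bounce action is the infimum of $K^2/4|U|$ over configurations with
$U<0$, where $K$ and $U$ are the Euclidean integrals of the gradient and
potential energy. A Gaussian trial profile, $2(s,\phi)e^{-x^2}$, has
\begin{equation}
K=2\pi^2(s^2+\phi^2),\qquad U=\pi^2\Big(V_2+\frac89V_3+V_4\Big).
\end{equation}
Its width is immaterial, since it cancels in $K^2/U$. A long lifetime
requires $U+K^2/4{\cal B}_0\ge0$, which is Eq.~(\ref{stab}).

Let $\hat\kappa=\sqrt{\kappa^2+\epsilon}$ and
$\hat\rho=\sqrt{\rho^2+\epsilon}$. Averaging Eq.~(\ref{stab}) over
$\phi\to-\phi$ gives
\begin{equation}
V_0(s)+\frac12\Big(\tilde m^2+\frac a\zeta s+qs^2\Big)\phi^2
+\frac14\hat\rho^2\phi^4\ge0 ,
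\label{even}
\end{equation}
where $V_0=\frac12m_s^2s^2+\mu_3s^3+\frac14\hat\kappa^2s^4$ for some
$\mu_3$, and
\begin{equation}
q=\frac{\eta^2}2+\frac\kappa2{\rm Re}(u^TYu)+\epsilon
\le\frac{\eta^2}2+|\kappa|\rho+\epsilon
\le\frac{\eta^2}2+\hat\kappa\hat\rho .
\end{equation}
At $\phi=0$ we need $V_0\ge0$. This gives
$|\mu_3|\le m_s\hat\kappa/\sqrt2$, and therefore
$\sqrt{V_0}\le m_s|s|/\sqrt2+\hat\kappa s^2/2$. Minimizing
Eq.~(\ref{even}) over $\phi^2$ shows that the term in parentheses is at
least $-2\hat\rho\sqrt{V_0}$. Choosing the sign of $s$ opposite to that
of $a$, we find
\begin{equation}
\tilde m^2-\Big(\frac{|a|}\zeta-\sqrt2\,\hat\rho\,m_s\Big)|s|
+\frac12(\eta^2+4\hat\kappa\hat\rho)s^2\ge0
\end{equation}
for every $|s|$. The discriminant condition is\footnote{For one scalar
along a $D$-flat direction, limits on $a$ were obtained in
Refs.~\cite{HHN,NW}. For $\eta=2\rho=0.97$, $\kappa=0$,
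$\tilde m=1\ {\rm TeV}$ and $m_s=744\ {\rm GeV}$, the numerical bounce of
Ref.~\cite{NW} allows $2.34\ {\rm TeV}$. This is consistent with
Eq.~(\ref{a}), which gives $2.74\ {\rm TeV}$.}
\begin{equation}
|a|\le\sqrt2\,\zeta\left(\tilde m\sqrt{\eta^2+4\hat\kappa\hat\rho}
+\hat\rho\,m_s\right).
\label{a}
\end{equation}

We can now sum over states. For the fermions,
$|\partial m_k/\partial s|\le|Yu_k|/\sqrt2$, where the $u_k$ form a
unitary basis of mass eigenstates. Within a class
$\sum_k|Yu_k|^2=2d_ry_r^2$. For the real scalars the corresponding sum is
$\sum_k\eta_k^2=4d_ry_r^2$. Neither sum depends on the basis, so we need
no alignment between $Y$ and the mass matrices. Applying the
Cauchy--Schwarz inequality to Eq.~(\ref{c}) gives
\begin{equation}
|c|\le\frac{v\bar I}{\sqrt2M}\left[P+\frac\zeta2\sum_rN_r
\left(\sqrt{y_r^2+4\hat\kappa\hat\rho}+\frac{\hat\rho\,m_s}{M}\right)
\right],
\label{master}
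\end{equation}
where $\hat\rho$ now denotes the largest value among the eigenstates.

For a stable vacuum with $\kappa=0$ and $m_s,m_{h_2}\ll M$, this reduces
to
\begin{equation}
|c|\le\frac{3v}{2\sqrt2}\frac{P}{M}.
\label{sharp}
\end{equation}
This value is attained. Take $\kappa=\mu_S=0$, equal singular values in
each $Y_r$, and ${\cal M}_r+Y_r\langle S\rangle=MY_r/y_r$. Choose $\xi$
so that $\langle F_S\rangle=0$. Give $S$ a soft mass and tadpole, and
give $\Phi$ no soft terms. Apart from negligible $O(m_Z^2)$ masses, the
potential of $S$ and $\Phi$ is then a sum of squares that vanishes in the
vacuum, so the vacuum is stable. All members of class $r$ have mass
$M+y_rs/\sqrt2$, and Eq.~(\ref{c}) gives
$c=vP(I_f+I_b/2)/\sqrt2M$. Thus, in this regime, no choice of soft terms
improves on a supersymmetric spectrum. For a single class the exact
optimum is
\begin{equation}
\sup\,(|c|M)=\frac{3v}{2\sqrt2}\,\frac{N_r}{\sqrt{(d_r+2)J_r}} .
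\label{exact}
\end{equation}
The mixing does not reduce this value. It comes from the mass matrix
element $\sqrt2\lambda\mu v$, with $\mu$ the Higgsino mass, so $\lambda$
can be made arbitrarily small at fixed $\theta$.

We now evaluate the bound for every matter content allowed by (a). We
take $\alpha_{1,2,3}^{-1}=57.4,\ 30.8,\ 11.3$ at $1\ {\rm TeV}$. For
$\Delta b_a=4$ these fall linearly in $\tau$ to $6.9,\ 7.0,\ 6.5$ at
$\Lambda$. Hence each $g_a^2(\tau)$ is at most $g_3^2/(1-g_3^2\tau)$,
where $g_3^2=1.112$. With $C_r=\sum_aC_a(r)$, it follows that
\begin{equation}
J_r\ge J(C_r),\qquad
J(C)\equiv\frac{1-(1-g_3^2\tau_\Lambda)^{4C+1}}{(4C+1)\,g_3^2}.
\end{equation}
If $\Delta b_3=4$, dropping the electroweak terms also gives
$J_r\le J(C_3(r))$. The function $1/J$ is increasing, and
\begin{equation}
1/J=7.27,\ 7.54,\ 10.08,\ 11.90,\ 14.47\quad\text{at}\quad
C=\tfrac43,\ \tfrac75,\ 2,\ \tfrac{29}{12},\ 3 .
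\end{equation}

Condition (a) implies
\begin{equation}
\sum_rN_r\le4,\qquad \frac23\sum_rd_rC_2(r)\le4,\qquad
2\sum_rd_rC_1(r)\le4 .
\label{budget}
\end{equation}
A sextet pair has $N_r=5$, and higher color representations contribute
more. Only two possibilities remain: color triplets alone, or one
$({\bf 8},{\bf 1},0)$ with at most one weak-singlet triplet pair. The
triplets are weak singlets, with $C_r\le2$, except for at most one pair
of weak doublets, with $C_r\le29/12$.

For triplets alone, $d_r=3N_r$ and $d\le12$. Also
$1/J(C)\le1.148\,(4C+1)$ for $C\ge4/3$, and Eq.~(\ref{budget}) gives
$\sum_rN_r(4C_r+1)\le\frac{76}3+8+\frac83=36$. With an octet, $d\le7$.
The upper bound in Eq.~(\ref{P}) therefore gives
\begin{equation}
P^2\le
\begin{cases}
16/[14J(\frac75)]<2.94^2&\text{pairs of }({\bf 3},{\bf 1},-\frac13),\\[1mm]
\frac67\cdot\frac13\cdot1.148\cdot36<3.44^2&\text{any triplets},\\[1mm]
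\frac79\left\{9/[4J(3)]+1/[3J(2)]\right\}<5.29^2&\text{with an octet}.
\end{cases}
\label{Pnum}
\end{equation}
We denote these limits on $P$ by $\bar P$. The lower bound in
Eq.~(\ref{P}) shows that four triplet pairs reach $P=2.88$, and that an
octet with one triplet pair reaches $P=4.81$.

The octet model is compatible with gauge coupling unification. Together
with a $({\bf 1},{\bf 3},0)$, one pair of lepton doublets and two pairs of
charged singlets, the octet gives $\Delta b_a=3$ for all $a$; this is the
field content of Ref.~\cite{Benakli}. One more ${\bf 5}+\bar{\bf 5}$
supplies the triplet pair and gives $\Delta b_a=4$.

To cover any $\kappa$ and long-lived vacua, we first bound $\rho$.
Applied to one class, Eq.~(\ref{sum}) limits the largest squared singular
value of $Y_r$ to $2/[7J(2)]$ for weak-singlet triplets,
$1/[8J(\frac{29}{12})]$ for the doublet, and $1/[6J(3)]$ for the octet.
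All three are below $2.89$. For the octet, $u$ can be chosen real up to a
phase, and the $D$-term in Eq.~(\ref{rho}) vanishes. For triplets,
$\sum_A(u^\dagger T^Au)^2$ is at most $1/3$ for color and $1/4$ for weak
isospin $\frac12$. Moreover $C_1\le2/3$ for weak singlets and
$C_1\le1/3$ for the doublet. The $D$-term is then below $0.275$. Hence
$\rho<1$ and $\hat\rho<1.05$.

Now let $p^2=1-2\tau_\Lambda\kappa^2\le1.075-0.758\,\hat\kappa^2$. The
sum rule gives
\begin{equation}
P\le\bar Pp,\qquad 4\sum_rN_ry_r^2\le Gp^2\quad\text{for any}\quad
G\ge\frac d{d+2}\max_r\frac{C_3(r)}{J_r}.
\end{equation}
Suitable values of $G$ are listed in Table~\ref{tab}. We use
$\sum_rN_r\le4$, $p\le(1+p^2)/2$ and $\sqrt X\le4+X/16$. Without its
$m_s$ term, the bracket in Eq.~(\ref{master}) is then at most
\begin{align}
\bar Pp+\frac9{16}\sqrt{Gp^2+67.2\,\hat\kappa}
&\le\frac{\bar P}2+\frac94+Lp^2+2.363\,\hat\kappa\nonumber\\
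&\le\frac{\bar P}2+\frac94+1.075\,L+\frac{1.85}{L},
\label{any}
\end{align}
where $L=\bar P/2+9G/256$ and the last step maximizes over $\hat\kappa$.

Combining these estimates with Eq.~(\ref{R}), we arrive at our main
result:
\begin{equation}
\sqrt{R_{VV}}\le|\sin\theta|+
\frac{M_*+(0.42\ {\rm TeV})\,m_s/M}{|I_t|\,M\,(1-m_{h_2}^2/4M^2)} ,
\label{main}
\end{equation}
with $M_*$ given in the last two columns of Table~\ref{tab}. For a light
singlet, a signal with $\sqrt{R_{VV}}>|\sin\theta|$ therefore requires a
colored particle with
$M\lesssim M_*/[\,|I_t|(\sqrt{R_{VV}}-|\sin\theta|)\,]$.

\begin{table}[t]
\centering
\begin{tabular}{l|cc|c|cc}
\hline
 & & & reached & \multicolumn{2}{c}{$M_*$ (TeV)}\\
colored matter & $\bar P$ & $G$ & (TeV) & stable, $\kappa=0$ & general\\
\hline
pairs of $({\bf 3},{\bf 1},-\frac13)$ & 2.94 & 8.7 & 0.75 & 0.77 & 1.17\\
any triplets & 3.44 & 13.6 & 0.75 & 0.90 & 1.25\\
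arbitrary & 5.29 & 33.8 & 1.25 & 1.39 & 1.66\\
\hline
\end{tabular}
\caption{The constant $M_*$ in Eq.~(\ref{main}). It is
$3v\bar P/2\sqrt2$ for a stable vacuum with $\kappa=0$, and $v/\sqrt2$
times Eq.~(\ref{any}) in general. The column ``reached'' gives $cM$ in
the stable models constructed in the text.}
\label{tab}
\end{table}

For comparison, the fermion loops of Ref.~\cite{AMY} give
$cM=4y_Dv/\sqrt2=0.70\,y_D\ {\rm TeV}$, where $y_D$ is the common Yukawa
coupling. At $m_{h_2}=200\ {\rm GeV}$ we have $I_t=1.09$, so the limit of
$630\ {\rm GeV}$ quoted there corresponds to $y_D\simeq1$. The sum rule
allows only $y_D<0.74$. Even so, at small mixing the same matter gives a
SM-size production rate at $M\simeq690\ {\rm GeV}$ once its scalars are
included. The octet model does so at $M\simeq1.15\ {\rm TeV}$. Its value
$P=4.81$ also exceeds the largest one, $P=2.94$, obtained from the
couplings tabulated in Refs.~\cite{HHN,NW}. Conversely, suppose that all
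new colored states are triplets heavier than $1.5\ {\rm TeV}$. Then
Eq.~(\ref{main}) gives $\sqrt{R_{VV}}<|\sin\theta|+0.81$ at this
$m_{h_2}$, whatever the Yukawa matrices and soft terms.

The optimum is determined exactly only in the case of Eq.~(\ref{exact}).
In general we have located it between $1.25$ and $1.66\ {\rm TeV}$. We
have not imposed collider constraints on the models that reach these
values. Higher orders will shift the numbers, particularly since two-loop
gauge running is sizable for $\Delta b_a=4$ \cite{HHN}. An extra gauge
interaction of $\Phi$, which is known to relax Landau-pole limits
\cite{Salvio}, leaves Eq.~(\ref{sum}) valid once it is included in $E_r$,
but changes Table~\ref{tab}.

We close with the diphoton channel. In the model of Ref.~\cite{AMY} the
charged vector-like fermions distort $h_2\to\gamma\gamma$, which can
expose the mimic. This is avoided at almost no cost in rate if, in the
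unified model above, only the octet couples appreciably to $S$.
Eq.~(\ref{RGE}) then has the fixed-ratio solution
$y^2(\tau)=\frac{13}6g_3^2(\tau)$, along which $y$ grows only from $1.55$
at $1\ {\rm TeV}$ to $2.04$ at $\Lambda$. It gives
$cM\simeq1.2\ {\rm TeV}$. Since the octet has no electroweak charge, the
amplitudes into $\gamma\gamma$, $Z\gamma$, weak bosons and SM fermions
are all $\sin\theta$ times their SM values. The rates in these channels
then have the same ratios as for a SM Higgs boson.

\end{document}
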